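# Counting Linked Pairs on a Line: Sparsest $k$-Subgraph and Minimum Bisection on Interval Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparsest $k$-Subgraph asks for $k$ vertices that induce as few edges as possible. Whether it is polynomial or NP-hard on interval graphs has been open since 2012, even for intervals of equal length. We show that, under standard assumptions, it is neither. Building on a domination argument from committee voting, we solve it on all interval graphs in time $2^{O(\log^4 n)}$. Yet it has no polynomial-time algorithm on unit interval graphs unless FPT = W[1]. Both results carry over to Maximum $k$-Vertex Cover. We also prove, by a different construction, that Minimum Bisection has no polynomial-time algorithm on interval graphs unless FPT = W[1].

## 1 Introduction

Call two voters *linked* if they approve a common candidate. A citizens' panel with few linked pairs brings together many different views. An electorate that splits into two halves with few links between them is polarized. If the candidates lie on a left–right axis and every voter approves a segment of it, then the links form an interval graph. Finding the most diverse panel is then Sparsest $k$-Subgraph, and finding the sharpest split is Minimum Bisection.

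One-dimensional preferences often make pair counting easy. Dong, Bullinger, Wąs, Birnbaum and Elkind (2025) showed this for committees that connect as many pairs of voters as possible. Their key step concerns *domination*. A candidate whose supporters all support another candidate can be discarded, and the remaining candidates fit into a single linear order. A dynamic program that follows this order and maintains a counter then finds an optimal committee.

We apply this idea to Sparsest $k$-Subgraph, which they do not consider. It cannot be used unchanged.

**Example 1.1.** Five voters $v_1,\dots,v_5$ approve $\{c_1\}$, $\{c_1,c_2\}$, $\{c_2,c_3\}$, $\{c_3\}$ and $\{c_1,c_2,c_3\}$. Replacing a panel member by a voter with a smaller ballot never increases the number of links. Only $v_1$ and $v_4$ have inclusion-minimal ballots, so a panel of size three cannot do without all the others. An optimal panel is $\{v_1,v_2,v_4\}$, with one link. It uses $v_2$, but only together with $v_1$. ◁

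Thus, domination does not let us delete intervals, but it tells us which ones to take first. We show that this splits the undecided intervals into a sequence of cliques in which only consecutive cliques interact. One counter per clique is not enough to finish the computation, but $O(\log^2 n)$ counters are. This gives an exact algorithm with running time $2^{O(\log^4 n)}$ (Theorem 4.8). Hence, the problem is not NP-hard unless every problem in NP can be solved in quasi-polynomial time.

Quasi-polynomial time is also necessary. A polynomial-time algorithm, even for unit interval graphs, would imply FPT = W[1] (Theorem 4.1). Since $k$ vertices cover the most edges exactly when the other $n-k$ induce the fewest, both results also hold for Maximum $k$-Vertex Cover.

In Section 5, we turn to Minimum Bisection. Here the domination argument is unavailable, and long intervals can carry information between distant parts of the line. We use this to rule out a polynomial-time algorithm on interval graphs under the same assumption (Theorem 5.1).

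## 2 Related Work

Watrigant, Bougeret and Giroudeau (2012, 2016) proved that Sparsest $k$-Subgraph is NP-hard on chordal graphs and gave an approximation scheme for unit interval graphs. They left its exact complexity on interval and unit interval graphs open. Bougeret et al. (2014) showed that it is fixed-parameter tractable in $k$ on chordal graphs. Most recently, Alimi et al. (2026) gave an approximation scheme for Maximum $k$-Vertex Cover on interval graphs and noted that they do not know whether the problem is NP-hard.

Minimum Bisection is polynomial on graphs of bounded treewidth (Jansen et al., 2005) and NP-hard on unit disk graphs (Díaz and Mertzios, 2017). We know of no published superpolynomial lower bound for it on interval graphs.

Dong et al. (2025) trace their observation on domination to Elkind et al. (2024), and Avramidis et al. (2026) have since used it to compute Thiele rules. Decompositions of interval graphs into consecutive cliques appear in Nonner's (2016) approximation scheme for Densest $k$-Subgraph and in the subexponential Max-Cut algorithm of Kratochvíl et al. (2021). Chains of large twin classes drive the Max-Cut reductions of Adhikary et al. (2021) and Barsukov and Roy (2022).

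Two further ideas come from other fields. The four-step exchange in Lemma 4.7 is a discrete analogue of Goh's (1966) condition in optimal control. Lemma 4.4 combines the classical structure of inverses of block tridiagonal matrices (see Meurant, 1992) with an observability argument as in linear systems theory.

## 3 Model

We write $[k]=\{1,\dots,k\}$. Logarithms are binary.

### 3.1 Interval Graphs

An *interval graph* has closed intervals as its vertices, and two of them are adjacent if they intersect. We may assume that the endpoints are the distinct numbers $1,\dots,2n$.

A *unit interval graph* has a *point model*: its vertices are points on the line, adjacent if their distance is at most $1$. A point model with rational coordinates of polynomial size can be computed in polynomial time (Corneil et al., 1995). A graph is a unit interval graph if and only if its vertices can be ordered so that, whenever $u<v<w$ and $uw$ is an edge, so are $uv$ and $vw$ (Looges and Olariu, 1993). In particular, adding adjacent twins preserves the class.

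We write $\mathcal N(v)$ for the neighborhood of $v$ and $e(X)$ for the number of edges inside $X$. For disjoint sets, $e(X,Y)$ is the number of edges between them. For vertex weights $c$, we let $c(X)=\sum_{v\in X}c_v$.

### 3.2 Problems and Assumptions

**Sparsest $k$-Subgraph** asks to minimize $e(X)$ subject to $|X|=k$, where $k$ is part of the input. **Minimum Bisection** asks to minimize $e(X,V\setminus X)$ subject to $|X|=|V|/2$.

If cliques of size $\kappa$ can be found in time $f(\kappa)\cdot n^{O(1)}$ for a computable $f$, then FPT = W[1] (Downey and Fellows, 1995). Recent manuscripts claim to refute the Exponential Time Hypothesis (see Kumabe, 2026), so our quantitative bounds use a weaker assumption. *Weak ETH* states that there is no $\delta>0$ such that 3-SAT, with $\nu$ variables and clauses in total, can be solved in time $2^{O(\nu^{1-\delta})}$.

## 4 Computation of Sparse Groups

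We first exclude polynomial time and then give the quasi-polynomial algorithm.

### 4.1 Hardness

**Theorem 4.1.** *Sparsest $k$-Subgraph on unit interval graphs has no polynomial-time algorithm unless FPT = W[1]. Under weak ETH, it cannot be solved in time $2^{O((\log n)^{3/2-\varepsilon})}$ for any $\varepsilon>0$.*

The proof places $r$ rigid chains one after another, each storing the choice of a vector. A band of flexible variables runs alongside them. Minimizing over the band produces the inner products of all chosen vectors, including those of distant chains.

It is convenient to use real variables. A *line program* consists of a unit interval graph, a range $[l_p,u_p]$ for each vertex $p$, and a convex function $g_p$ on that range. Its objective is
$$\Phi(w)=w^\top Aw+\sum_p g_p(w_p),$$
where $A$ is the adjacency matrix with ones on the diagonal. The program is *$K$-bounded* if it has at most $K$ variables, all ranges lie in $[-K,K]$, and every $g_p$ is $K$-Lipschitz. We assume rational data that can be evaluated in time polynomial in $K$.

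**Lemma 4.2.** *The minimum of a $K$-bounded line program can be approximated within $1/8$ in time $K^{O(1)}$, using calls to Sparsest $k$-Subgraph on unit interval graphs.*

An instance of **Vector Sum** consists of integers $r,N\ge2$ and vectors $v_j^\sigma\in\mathbb Z^r$ for $j\in[r]$ and $\sigma\in[N]$, with entries in $[-N,N]$. It asks whether $\sum_j v_j^{\sigma_j}=0$ for some $\sigma_1,\dots,\sigma_r$.

**Lemma 4.3.** *Finding a clique of size $\kappa$ reduces to Vector Sum with $r=O(\kappa^2)$ and $N$ polynomial in the size of the graph. For every $2\le r\le\nu$, 3-SAT reduces to Vector Sum with $N=2^{O(\nu/r)}$. Both reductions take time polynomial in their input and output.*

We prove both lemmas in Appendix A. Now fix a Vector Sum instance, and let $\ell=5r$, $m=r\ell$ and $D=11r$.

**The graph.** There are *rows* $0,\dots,m+1$. Row $a$ consists of the variables $x_{a,1},\dots,x_{a,r}$. Between rows $a$ and $a+1$ lies *gap* $a$, which is a *break* if $\ell$ divides $a$ and a *port* otherwise. Gap $a$ contains, in this order, $p_a$ (unless $a=0$), $z_a$ (only at a break), and $q_a$ (unless $a=m$). The edges are as follows.

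- Each gap forms a clique with the row before it and a clique with the row after it.
- For $a\in[m]$, the variable $q_{a-1}$ is adjacent to $p_a$.
- The variable $x_{a,s}$ is adjacent to $x_{a+1,t}$ if $t<s$, or if $t=s$ and gap $a$ is a port.

Order the variables as row 0, gap 0, row 1, and so on. The later neighbors of each variable form an interval starting right after it, and the right ends of these intervals are nondecreasing. Hence, this is a unit interval graph.

*Section* $j\in[r]$ consists of the ports strictly between $(j-1)\ell$ and $j\ell$, together with the variables $q_{a-1},p_a$ for $(j-1)\ell<a\le j\ell$.

Let $x$ be the vector of row variables, and let $A_0$ be the corresponding submatrix of $A$. Let $y_a$ be the sum of the variables in gap $a$, and let $\omega_a$ be the indicator vector of rows $a$ and $a+1$. Then
$$w^\top Aw=x^\top A_0x+\sum_{a=0}^m\left(y_a^2+2y_a\,\omega_a^\top x\right)+2\sum_{a=1}^m q_{a-1}p_a. \tag{1}$$

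Let $y$ be the vector of the $y_a$ at ports, and let $\Omega$ have the corresponding columns $\omega_a$. Define
$$M=A_0+DI-\sum_{a\text{ break}}\omega_a\omega_a^\top,\qquad Q(y)=\|y\|^2-y^\top\Omega^\top M^{-1}\Omega y .$$
The matrix $M-DI$ has entries in $\{-1,0,1\}$, at most $3r$ of them nonzero per row. So all eigenvalues of $M$ are at least $8r$. The matrix $\Omega$ has $2r$ ones per column and at most two per row, so $\|\Omega\|^2\le4r$. Therefore,
$$\tfrac12\|y\|^2\le Q(y)\le\|y\|^2. \tag{2}$$

The next lemma, proved in Appendix B, shows that each section can transmit a vector through the band.

**Lemma 4.4.** *In time polynomial in $r$ and $N$, we can compute rational vectors $y^{j,\sigma}$, supported on the ports of section $j$ and with entries of absolute value at most $Nr^{O(r^2)}$, such that for all $j<j'$ and all $\sigma,\sigma'$,*
$$(\Omega y^{j,\sigma})^\top M^{-1}\,\Omega y^{j',\sigma'}=-\langle v_j^\sigma,v_{j'}^{\sigma'}\rangle .$$

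*Proof of Theorem 4.1.* Let $B=N^2r^{O(r^2)}$ be a positive integer that bounds all $\|y^{j,\sigma}\|^2$ and $\|v_j^\sigma\|^2$. Set
$$b_j^\sigma=B+\|v_j^\sigma\|^2-Q(y^{j,\sigma})\in[0,2B].$$
Different sections have disjoint ports, so Lemma 4.4 gives
$$Q\Big(\sum_j y^{j,\sigma_j}\Big)+\sum_j b_j^{\sigma_j}=rB+\Big\|\sum_j v_j^{\sigma_j}\Big\|^2. \tag{3}$$

**The functions.** Let $C=rB+1$ and $H=1000\,mC^2$. Every variable of section $j$ receives one *target value* for each $\sigma\in[N]$:
$$q_{(j-1)\ell}^\sigma=H\sigma,\qquad q_a^\sigma=q_{a-1}^\sigma+y_a^{j,\sigma}\ \text{ at ports},\qquad p_a^\sigma=-q_{a-1}^\sigma .$$
Each $q_a^\sigma$ is within $H/8$ of $H\sigma$. So distinct targets of a variable differ by at least $3H/4$.

The range of such a variable runs from its smallest to its largest target. Its function is the piecewise linear interpolation of $t^2$ at the targets. This equals $t^2+\pi(t)$, where $\pi(t)=(t-t_1)(t_2-t)\ge0$ between consecutive targets $t_1<t_2$.

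To the function of $q_{(j-1)\ell}$ we add the piecewise linear function $\gamma_j$ with $\gamma_j(H\sigma)=b_j^\sigma$. The sum is convex: the slopes of $\gamma_j$ have absolute value at most $2B/H$, while the slope of the interpolation jumps by at least $H$ at each interior target.

Row variables get the function $Dt^2$, and the variables $z_a$ get the zero function. Both have range $[-4NH,4NH]$. The resulting program is $(Nr^{r^2})^{O(1)}$-bounded.

Completing squares in (1), we obtain
$$\begin{aligned}\Phi={}&\sum_{a=1}^m(q_{a-1}+p_a)^2+\sum_{a\text{ break}}(y_a+\omega_a^\top x)^2+(x+M^{-1}\Omega y)^\top M(x+M^{-1}\Omega y)\\&+Q(y)+\sum\pi+\sum_j\gamma_j .\end{aligned}\tag{4}$$
All terms are nonnegative.

**Yes-instances.** Suppose that $\sum_jv_j^{\sigma_j}=0$. Give every variable of section $j$ its target for $\sigma_j$, so that $y=\sum_jy^{j,\sigma_j}$. Set $x=-M^{-1}\Omega y$, and choose the $z_a$ so that the second sum in (4) vanishes. These values lie in their ranges, as $\|x\|\le\|y\|\le\sqrt{rB}$. By (3), we have $\Phi=rB$.

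**No-instances.** Suppose that some point has $\Phi\le rB+1/2$. Then every term of (4) is at most $C$. From $\pi\le C$, each section variable is within $3C/H$ of a target; round it to that target.

Before rounding, $|q_{a-1}+p_a|\le\sqrt C$, and by (2), $|p_a+q_a|\le\sqrt{2C}$ at every port. Targets with different indices $\sigma$ would make these sums at least $3H/4$ in absolute value. Hence, all variables of section $j$ are rounded to the same index $\sigma_j$.

Rounding moves $y$ by at most $6C\sqrt m/H\le1/(100C)$. By (2), the function $\sqrt Q$ is a norm bounded by $\|\cdot\|$, so $Q(y)$ grows by less than $1/8$. The sum of the $\gamma_j$ grows by at most $6rBC/H^2<1/8$. Now (3) yields $\|\sum_jv_j^{\sigma_j}\|^2<1$. Thus, every no-instance has $\min\Phi>rB+1/2$.

**Consequences.** By Lemma 4.2, Vector Sum can be decided in time $(Nr^{r^2})^{O(1)}$ using calls to Sparsest $k$-Subgraph. With Lemma 4.3, a polynomial-time algorithm therefore gives FPT = W[1].

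For 3-SAT, take $r=\lceil\nu^{1/3}\rceil$. The graphs then satisfy $\log n=O(\nu^{2/3}\log\nu)$. For $\varepsilon\le1/2$, an algorithm with running time $2^{O((\log n)^{3/2-\varepsilon})}$ solves 3-SAT in time $2^{O(\nu^{1-\varepsilon/2})}$. ∎

### 4.2 From Intervals to Layers

We now consider arbitrary interval graphs and assume $k<n$. Given *cut points* $0=t_0<t_1<\dots<t_m<t_{m+1}=2n+1$, let $F_i$ be the set of intervals that lie strictly between $t_i$ and $t_{i+1}$, and let $F=\bigcup_iF_i$. For $i\in[m]$, *layer* $B_i$ consists of the intervals that contain $t_i$ and no other cut point.

The following proposition is our counterpart of the domination step of Dong et al.

**Proposition 4.5.** *There are an optimal solution $X^*$ and cut points with $F\subseteq X^*\subseteq F\cup B_1\cup\dots\cup B_m$.*

*Proof.* Choose an optimal $X^*$ of minimum total length. If a selected interval contained an unselected one, swapping them would reduce the length without increasing $e(X^*)$. So this does not happen.

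Given $t_{i-1}$, let $U_i$ be the unselected interval that ends first among those starting after $t_{i-1}$, and let $t_i$ be its right endpoint. Stop when no such interval exists. Every unselected interval contains a cut point, so $F\subseteq X^*$. An interval that contains $t_{i-1}$ and $t_i$ contains $U_i$, so it is unselected. ∎

Each layer is a clique, and nonconsecutive layers are nonadjacent. For $X=F\cup X_1\cup\dots\cup X_m$ with $X_i\subseteq B_i$, we therefore have
$$e(X)=\sum_{i=0}^m\left[e(F_i)+\binom{|X_i|}2+e(X_i,F)+e(X_i,X_{i+1})\right], \tag{5}$$
where $X_0=X_{m+1}=\emptyset$.

The *$i$-th boundary order* sorts $B_i\cup B_{i+1}$, using right endpoints for $B_i$ and left endpoints for $B_{i+1}$. Two intervals $u\in B_i$ and $v\in B_{i+1}$ are adjacent exactly when $v$ precedes $u$. A *segment* is a set of consecutive elements of this order.

Fix $X^*$ and the cut points from Proposition 4.5. An *exchange* in $B_i$ is a vector $\delta\in\{-1,0,1\}^{B_i}$ with sum zero that is $-1$ only on members of $X^*$ and $+1$ only on nonmembers. It describes a change that preserves the number of selected intervals in the layer. For exchanges $\delta$ in $B_i$ and $\eta$ in $B_{i+1}$, put
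$$\beta_i(\delta,\eta)=\sum_{u\in B_i}\ \sum_{v\in B_{i+1}\cap\mathcal N(u)}\delta_u\eta_v .$$
For $v\in B_i$, put $h_v=|(\mathcal N(v)\cap X^*)\setminus B_i|$. The *regret* of $\delta$ is $\rho(\delta)=\sum_vh_v\delta_v$.

**Lemma 4.6.** *Applying an exchange $\delta_i$ in each layer $B_i$ changes $e(X^*)$ by*
$$\sum_i\rho(\delta_i)+\sum_i\beta_i(\delta_i,\delta_{i+1}).$$
*Moreover, there are integers $\rho_v\in[0,n]$ such that $\rho(\delta)=\sum_v\rho_v|\delta_v|$ for every exchange $\delta$.*

*Proof.* The formula follows by expanding (5). Applied to a single swap, it gives $h_u\le h_v$ for all $u\in B_i\cap X^*$ and $v\in B_i\setminus X^*$. Choose an integer $\lambda_i\in[0,n]$ between these two groups of values, and set $\rho_v=|h_v-\lambda_i|$. As $\delta$ has sum zero,
$$\rho(\delta)=\sum_v(h_v-\lambda_i)\delta_v=\sum_v\rho_v|\delta_v|. \qquad ∎$$

### 4.3 A Quasi-Polynomial Algorithm

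Call a segment of the $i$-th boundary order *quiet* if all exchanges $\delta$ in $B_i$ and $\eta$ in $B_{i+1}$ that are supported in the segment satisfy
$$|\beta_i(\delta,\eta)|\le\tfrac16\left(\rho(\delta)+\rho(\eta)\right). \tag{6}$$

Few segments can fail this condition. When we combine exchanges from many such segments, their regrets grow linearly but their interaction grows quadratically, which eventually improves on $X^*$.

**Lemma 4.7.** *Every boundary order can be partitioned into at most $L=1536(1+\log n)^2$ quiet segments.*

*Proof.* Consider a family of disjoint segments that are not quiet, and fix a pair $(\delta,\eta)$ violating (6) in each. Let $\delta$ and $\eta$ have $a$ and $b$ positive entries, respectively. Then $a,b\ge1$ and $|\beta_i(\delta,\eta)|\le2ab$.

The *type* of the segment is the pair $(a',b')$ of powers of two with $a'\le a<2a'$ and $b'\le b<2b'$. Since (6) fails,
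$$\rho(\delta)+\rho(\eta)<48a'b'.$$

Suppose that $4t$ segments have the same type, where $t=192$. Divide them, in order, into four groups of $t$. We modify $X^*$ using only intervals from the supports of the fixed pairs.

1. In each segment of the first group, add $a'$ intervals of $B_i$.
2. In each segment of the second group, add $b'$ intervals of $B_{i+1}$.
3. In each segment of the third group, remove $a'$ intervals of $B_i$.
4. In each segment of the fourth group, remove $b'$ intervals of $B_{i+1}$.

This is an exchange in each of the two layers. By Lemma 4.6, its total regret is less than $4t\cdot48a'b'=t^2a'b'$. The only adjacent pairs across the two layers come from the second and third groups, so the interaction is $-t^2a'b'$. Thus, $e(X^*)$ decreases, a contradiction.

There are at most $(1+\log n)^2$ types, so the family has fewer than $768(1+\log n)^2$ members. Now repeatedly remove the shortest prefix of the order that is not quiet. Each removed prefix is a quiet segment, possibly empty, followed by a single element, which is also quiet. What remains at the end is quiet as well. ∎

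If we know how many intervals $X^*$ takes from each layer in each quiet segment, then repeated local optimization halves the regret in every round. After logarithmically many rounds, each layer has been influenced only by nearby layers. This allows a dynamic program to search for the right numbers.

**Theorem 4.8.** *Sparsest $k$-Subgraph on interval graphs can be solved in time $2^{O(\log^4n)}$.*

*Proof.* A *label* for layer $i$ consists of:

- the cut point $t_i$;
- thresholds that divide the layer into at most $L$ classes by left endpoint;
- thresholds that divide the layer into at most $L$ classes by right endpoint;
- a quota in $\{0,\dots,n\}$ for every class.

There are $n^{O(L)}$ labels. A subset of $B_i$ is *admissible* if it meets every quota exactly. A sequence of labels is *valid* if its cut points increase and every layer has an admissible subset.

View the classes as the nodes of a bipartite multigraph and the intervals as its edges. An admissible set is then a subgraph with prescribed degrees. So we can find a cheapest one, for any vertex costs, by minimum-cost flow. We break ties by a fixed rule.

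**Decoding a valid sequence.** Let $X_i^0$ be the admissible set returned for zero costs. Let $X_i^{s+1}$ be a cheapest admissible set when $v\in B_i$ costs
$$|\mathcal N(v)\cap(F\cup X_{i-1}^s\cup X_{i+1}^s)|.$$
After $\tau=\lceil2\log n\rceil+1$ rounds, output $F\cup\bigcup_iX_i^\tau$.

**Some sequence decodes to an optimal solution.** Take the cut points of Proposition 4.5 and the classes induced by Lemma 4.7. Use a single class where there is no neighboring layer, and take the quotas of $X^*$.

Every admissible set differs from $X^*\cap B_i$ by an exchange, whose restriction to each quiet segment is again an exchange. Between two different segments, the two layers are either completely adjacent or not adjacent at all. Since the restrictions have sum zero, such pairs of segments contribute nothing to $\beta_i$. Summing over the segments shows that (6) holds for any two admissible sets in consecutive layers.

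Let $\delta_i^s$ be the exchange corresponding to $X_i^s$, and let $R_s=\max_i\rho(\delta_i^s)$. The set $X^*\cap B_i$ is admissible, so the choice of $X_i^{s+1}$ gives
$$\rho(\delta_i^{s+1})+\beta_{i-1}(\delta_{i-1}^s,\delta_i^{s+1})+\beta_i(\delta_i^{s+1},\delta_{i+1}^s)\le0,$$
where terms for missing layers are zero. By (6),
$$\rho(\delta_i^{s+1})\le\tfrac13\rho(\delta_i^{s+1})+\tfrac13R_s .$$
Hence $R_{s+1}\le R_s/2$. As $R_0\le n^2$ and regrets are nonnegative integers, we get $R_\tau=0$. By (6), all interactions then vanish too. Lemma 4.6 shows that the output has $k$ intervals and $e(X^*)$ edges.

**The dynamic program.** By induction, $X_i^s$ depends only on labels $i-s-1,\dots,i+s+1$. So the $i$-th summand of (5), the number $|F_i|+|X_i^\tau|$, and the validity of layer $i$ are determined by a window of $2\tau+4$ consecutive labels. We pad both ends of the sequence with dummy labels.

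A state records the current window and the number of intervals counted so far. A transition shifts the window by one label, checks validity, and pays the next summand of (5). Cut points increase, so the state graph is acyclic.

A shortest path that ends with count $k$ gives a valid sequence whose output has size $k$ and as few edges as possible. This output is feasible, and by the previous step it is optimal. There are $n^{O(L\tau)}=2^{O(\log^4n)}$ states and transitions, each of which is processed in polynomial time. ∎

## 5 Computation of Balanced Splits

In a minimum bisection, an interval need not lie on the same side as the intervals it contains. This allows a more direct reduction, with a stronger quantitative bound.

**Theorem 5.1.** *Minimum Bisection on interval graphs has no polynomial-time algorithm unless FPT = W[1]. Under weak ETH, it cannot be solved in time $2^{O((\log n)^{2-\varepsilon})}$ for any $\varepsilon>0$.*

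We first show that bisections can simulate vertex profits.

**Lemma 5.2.** *Given an interval graph on $n$ vertices, integer profits $c$ and a number $k\le n$, maximizing $2e(X)+c(X)$ subject to $|X|=k$ reduces to Minimum Bisection on an interval graph, in time polynomial in $n$ and $\max_v|c_v|$.*

*Proof.* Sort the vertices as $v_1,\dots,v_n$ by their distinct right endpoints. Set $d_0=0$ and $d_j=\deg(v_j)+c_{v_j}$. Fix points $z_1<z_2$ to the right of all intervals.

At the right endpoint of $v_j$, start $|d_j-d_{j-1}|$ new intervals. If $d_j>d_{j-1}$, they belong to $L^+$ and end at $z_1$. Otherwise, they belong to $L^-$ and end at $z_2$. Thus, $v_j$ has exactly $d_j$ more neighbors in $L^+$ than in $L^-$.

Let $W=n+|L^+|+|L^-|$ and $Z=10W^2$. Add a clique $K_1$ of size $Z$ at $z_1$, a clique $K_2$ of size $2Z$ at $z_2$, and an isolated clique $K_0$ of size $Z+|L^-|-|L^+|+n-2k$.

Call a partition *standard* if $K_0\cup K_1\cup L^+$ lies on one side and $K_2\cup L^-$ on the other. Let $X$ be the set of original vertices on the first side. A standard partition is a bisection exactly when $|X|=k$. It cuts at most $Z|L^-|+W^2$ edges. Up to a known constant, its cut equals
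$$\sum_{v_j\in X}(\deg(v_j)-d_j)-2e(X)=-\big(2e(X)+c(X)\big).$$

It remains to show that a minimum bisection is standard. Let $\mu_j$ be the number of vertices of $K_j$ on its minority side. This clique contributes at least $\mu_j(Z-W)/2$ to the cut, so $\mu_j\le3W$. Each side has at most $2Z+W$ vertices. Hence, the majorities of $K_0$ and $K_1$ both lie opposite the majority of $K_2$.

Suppose that $\mu$ intervals of $L^+\cup L^-$ are on the wrong side relative to these majorities. Counting only edges with an end in one of the three cliques, the cut has size at least
$$Z|L^-|+Z\mu+(\mu_0+\mu_1+\mu_2)\Big(\frac{Z-W}2-W\Big).$$
This exceeds $Z|L^-|+W^2$ unless $\mu=\mu_0=\mu_1=\mu_2=0$. ∎

The reduction for Theorem 5.1 uses blocks whose sizes are powers of two, as in Subset Sum. The size constraint forces one block of each size, and long intervals reward compatible choices.

*Proof of Theorem 5.1.* We want to find a clique of size $\kappa\ge2$ in a graph on $[N]$. Let $r=\kappa+1$ and $N'=\kappa N$. For $a,b\in[N']$, let $E(a,b)=1$ if $ab$ is an edge and $E(a,b)=0$ otherwise. For $y\in[N']^r$, define
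$$\Theta(y)=2^r\Big[\sum_{i<l\le\kappa}E(y_i,y_l)-\Big(\sum_{i=1}^ry_i-N'-1\Big)^2\Big].$$
Whenever $y_1,\dots,y_\kappa\in[N]$, we can choose $y_r$ so that the square vanishes. Thus, $\max\Theta=2^r\binom\kappa2$ exactly when the clique exists.

Let $J_{il}(y_i,y_l)$ collect the terms of $\Theta$ that involve both $y_i$ and $y_l$. For $2\le a\le N'$ and $1\le b<N'$, put
$$w_{il}(a,b)=J_{il}(a,b)-J_{il}(a-1,b)-J_{il}(a,b+1)+J_{il}(a-1,b+1).$$
The square contributes $2^{r+1}$ to this number and $E$ contributes at least $-2^{r+1}$, so it is a nonnegative integer. Telescoping gives
$$\Theta(y)=\sum_iu_i(y_i)+\sum_{i<l}\ \sum_{a\le y_i,\ b\ge y_l}w_{il}(a,b), \tag{7}$$
where all values of the functions $u_i$ are multiples of $2^r$.

Let $U=\max_{i,a}|u_i(a)|$, and let $T$ be the sum of all $w_{il}(a,b)$. Let $\Pi$ be the least multiple of $2^r$ above $(2r+1)U+2^{r+2}T+1$. Set
$$C_0=U+\Pi+2T,\qquad C_1=2^{r+1}N'C_0+2^{r+2}T,\qquad S=2C_1+2T^2+1,\qquad s_i=2^iS.$$

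**The instance.** Place the points $(i,a)\in[r]\times[N']$ on the line in lexicographic order. We create three kinds of vertices.

- At $(i,a)$, there is a *block* of $s_i$ one-point intervals, each with profit $1-s_i+(u_i(a)-\Pi)/2^i$.
- For $i<l$, there are $w_{il}(a,b)$ *connectors* from $(i,a)$ to $(l,b)$, each with profit $S-2(s_i+\dots+s_l)$.
- There are $T$ isolated *fillers* with profit zero.

Let $k=T+\sum_is_i$ and $\Lambda(X)=2e(X)+c(X)$. We claim that the maximum of $\Lambda$ over sets of size $k$ lies in
$$S(\max\Theta-r\Pi)+[0,T^2]. \tag{8}$$

Suppose first that the block vertices of $X$ form exactly one full block $(i,y_i)$ for each $i$. These blocks contribute $S\sum_i(u_i(y_i)-\Pi)$. A connector from $(i,a)$ to $(l,b)$, together with its edges to the selected blocks, contributes $S$ if $a\le y_i$ and $b\ge y_l$, and a negative amount otherwise. Edges between connectors contribute between $0$ and $T^2$. Fillers complete any choice of connectors to size $k$. By (7), the best value of this form lies in (8).

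Now let $X$ be optimal. If $X$ has $x_B$ vertices in a block $B$, then
$$\Lambda(X)=\Lambda_0(X)-\sum_Bx_B(|B|-x_B).$$
Here $\Lambda_0$ changes by at most $C_0$ when a block vertex is added or removed, and $|\Lambda_0|\le C_1S+T^2$.

Let $d=\sum_B\min(x_B,|B|-x_B)$. The subtracted sum is at least $dS$. If $d\ge S$, then $\Lambda(X)<-C_1S-T^2$, which is worse than any solution with only full or empty blocks. So $d<S$.

Round every block to full or empty, whichever is nearer, and call the result $X'$. Since $S>C_0$, we have $\Lambda(X')\ge\Lambda(X)$. The number of block vertices in $X'$ is within $d+T<2S$ of $\sum_is_i$. Both numbers are multiples of $2S$, so they are equal.

By uniqueness of binary expansions, $X'$ either has one block of each size or has more than $r$ blocks. In the latter case,
$$\Lambda(X')\le S\big[(r+1)(U-\Pi)+2^{r+2}T+1\big]<-Sr(\Pi+U).$$
This is worse than taking one block of each size and all fillers. So $X'$ has one block of each size, and (8) follows.

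As $S>T^2$, the maximum of $\Lambda$ determines $\max\Theta$. Lemma 5.2 turns this into a bisection instance of size $2^{O(\kappa)}N^{O(1)}$, which proves the first statement.

For 3-SAT, divide the clauses evenly into $\kappa=\lceil\sqrt\nu\,\rceil$ groups. Take a vertex for each satisfying assignment of each group, and join consistent assignments of different groups. Then $N=2^{O(\sqrt\nu)}$, so $\log n=O(\sqrt\nu)$. The second statement follows. ∎

## 6 Conclusion

Domination reduces Sparsest $k$-Subgraph on interval graphs to a sequence of cliques, and polylogarithmically many counters per clique suffice to recover an optimal solution. Together with our lower bound, this determines the status of the problem and of Maximum $k$-Vertex Cover. Under weak ETH, both are neither polynomial nor NP-hard, on interval graphs and on unit interval graphs alike.

Two questions remain. First, we have not determined the best exponent $c$ in a running time $2^{O(\log^cn)}$; our bounds place it between $3/2$ and $4$. Second, for Minimum Bisection we only exclude polynomial time. We do not know whether it is quasi-polynomial or NP-hard on interval graphs.

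## Appendix A: Line Programs and Vector Sum

*Proof of Lemma 4.2.* We first discretize the program and then eliminate the resulting vertex costs.

**Discretization.** Assume that $K$ is a positive integer, and let $\lambda=100K^3$. Restrict each $w_p$ to the values $l_p+t/\lambda$ with integer $t\ge0$. Since $\Phi$ is $3K^2$-Lipschitz in each coordinate, this changes the minimum by at most $3K^3/\lambda$.

Replace $p$ by $\lfloor\lambda(u_p-l_p)\rfloor$ adjacent twins. Writing $l$ for the vector of lower bounds, give the $t$-th twin the cost
$$\frac12+\lambda(Al)_p+\frac{\lambda^2}2\left[g_p\Big(l_p+\frac t\lambda\Big)-g_p\Big(l_p+\frac{t-1}\lambda\Big)\right].$$
By convexity, these costs are nondecreasing in $t$. If $X$ consists of the first $n_p$ twins of each $p$ and $w_p=l_p+n_p/\lambda$, then
$$e(X)+c(X)=\frac{\lambda^2}2\big(\Phi(w)-\Phi(l)\big).$$

There are at most $2\lambda K^2$ twins, so rounding the costs to integers changes the estimate of $\min\Phi$ by at most $2K^2/\lambda$. The total error is below $1/8$. It remains to minimize $e(X)+c(X)$ over all subsets of a unit interval graph with $n=K^{O(1)}$ vertices and integer costs $|c_v|\le C=K^{O(1)}$.

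**Eliminating costs.** Take a point model $(z_v)$ of length $O(n)$. After scaling it down slightly and perturbing it, no two points differ by an integer. Let $J=2C+n$ and $\Gamma=2Jn-C$.

For each vertex $v$, add a *wave* of clusters. Cluster $i$ consists of $J$ points at $z_v+i+(2i-1)\epsilon$. Here $i$ ranges over enough consecutive integers to extend two units beyond both ends of the model. Then move $J-C+c_v$ points of cluster $1$ to $z_v+1$. For a sufficiently small $\epsilon>0$ of polynomial encoding length, the following hold.

- Distinct clusters of one wave are nonadjacent, and no point is adjacent to more than two of them.
- Every original vertex other than $v$ has exactly $2J$ neighbors in the wave of $v$.
- The vertex $v$ has exactly $2J-C+c_v$ neighbors in its own wave.

Let $Y$ be the set of new points. Every original vertex $v$ has $\Gamma+c_v$ neighbors in $Y$. Every new point has degree at most $(J-1)+2J(n-1)+n<\Gamma$.

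Consequently, every minimizer of $e(X')-\Gamma|X'|$ in the enlarged graph contains $Y$. For $X'=X\cup Y$, this objective equals
$$e(X)+c(X)+e(Y)-\Gamma|Y|.$$
We find its minimum by solving Sparsest $k$-Subgraph for every $k$. ∎

*Proof of Lemma 4.3.* Both encodings are routine; the first is in the spirit of Abboud et al. (2014). We may always pad an instance with zero coordinates, lists of zero vectors, and repeated vectors.

For cliques, number the vertices and use a coordinate $(p,q)$ for all distinct $p,q\in[\kappa]$. For each $p$, create a list with one vector per vertex $a$, which has entry $a$ in all coordinates $(p,q)$. For each $p<q$, create a list with one vector per ordered edge $(a,b)$, which has entry $-a$ at $(p,q)$ and $-b$ at $(q,p)$. All other entries are zero. A choice sums to zero exactly when it describes a clique and its edges.

For 3-SAT, introduce two new bits $z,z'$ per clause, and require that its literals sum to $1+z+z'$. Divide the equations evenly into $r$ groups. Combine each group into one equation with multipliers $1,8,8^2,\dots$. The two sides of an original equation differ by at most $3$, so a combined equation holds only if all its parts hold.

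Now divide the at most $3\nu$ bits evenly into $r$ groups. List $j$ contains, for each assignment to group $j$, its contribution to the $r$ combined equations. Add the constant terms to the first list. List sizes and entries are $2^{O(\nu/r)}$. ∎

## Appendix B: Transmitting Vectors Through the Band

*Proof of Lemma 4.4.* Write $x_a\in\mathbb R^r$ for the part of $x$ in row $a$. The matrix $M$ is block tridiagonal. The $(s,t)$ entry of its block for rows $a$ and $a+1$ is $\mathbf 1[t\le s]$ at a port and $-\mathbf 1[t\ge s]$ at a break. These blocks are invertible, and their inverses are bidiagonal with entries in $\{-1,0,1\}$. Let
$$\mathcal S=\{x:(Mx)_a=0\text{ for all }1\le a\le m\}.$$
Any values on two consecutive rows extend uniquely to an element of $\mathcal S$, so $\dim\mathcal S=2r$. The extension has integer coefficients, and entries grow by a factor of at most $26r$ per row.

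**Step 1: The ports of a section determine an element of $\mathcal S$.** Suppose that $x\in\mathcal S$ satisfies $\omega_a^\top x=0$ at all ports $a$ of section $j$. Let $I$ be the set of rows between two such ports. It consists of $5r-2\ge3r+2$ consecutive rows. For $a\in I$ and $s\in[r]$,
$$Dx_{a,s}+\sum_{t\ge s}x_{a-1,t}+\sum_tx_{a,t}+\sum_{t\le s}x_{a+1,t}=0.$$
Write $\xi_s(a)=x_{a,s}$, and let $(\mathsf E\xi)(a)=\xi(a+1)$. The equation for $s=1$, the differences of consecutive equations, and the equation for $s=r$ give, on $I$,
$$(D+\mathsf E)\xi_1=0,\qquad(D+\mathsf E)\xi_{s+1}=(D+\mathsf E^{-1})\xi_s,\qquad(D+\mathsf E^{-1})\xi_r=0.$$
Induction on $s$ shows that $(D+\mathsf E)^s\xi_s$ vanishes at $a$ whenever $[a-s,a+s]\subseteq I$. Symmetrically, $(D+\mathsf E^{-1})^{r+1-s}\xi_s$ vanishes at $a$ whenever $[a-r,a+r]\subseteq I$.

Since $D>1$, the polynomials $(D+z)^s$ and $(Dz+1)^{r+1-s}$ are coprime. Hence,
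$$1=P(z)(D+z)^s+P'(z)(Dz+1)^{r+1-s}$$
for polynomials $P$ and $P'$ of degrees at most $r-s$ and $s-1$. Substituting $\mathsf E$ for $z$ shows that $\xi_s(a)=0$ whenever $[a-r,a+2r]\subseteq I$. So $x$ vanishes on two consecutive rows, and therefore $x=0$.

**Step 2: Choosing the vectors.** Let $(M^{-1})_{00}$ be the block of $M^{-1}$ for row $0$. Define linear maps from $\mathcal S$ to $\mathbb R^r$ by
$$\mathbf b(x)=(Mx)_0,\qquad\mathbf a(x)=x_0-(M^{-1})_{00}\,\mathbf b(x).$$
By Step 1, the functionals $x\mapsto\omega_a^\top x$ at the ports of section $j$ span the dual of $\mathcal S$. Choose $2r$ of them that form a basis. Solving a linear system gives a vector $y^{j,\sigma}$, supported on these ports, with
$$(\Omega y^{j,\sigma})^\top x=\langle v_j^\sigma,\mathbf a(x)-\mathbf b(x)\rangle\qquad\text{for all }x\in\mathcal S. \tag{9}$$

To bound its entries, use two consecutive rows of $I$ as coordinates on $\mathcal S$. The chosen functionals are $O(r)$ rows away, so they form an invertible integer matrix with entries of size $r^{O(r)}$. By Cramer's rule, its inverse has entries of size $r^{O(r^2)}$. Row $0$ is $O(r^2)$ rows away and $\|M^{-1}\|\le1$, so the right-hand side of (9) has coefficients of size $Nr^{O(r^2)}$. This gives the stated bound.

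**Step 3: The inner products.** Let $j<j'$, and write $f=\Omega y^{j,\sigma}$, $f'=\Omega y^{j',\sigma'}$, $v=v_j^\sigma$ and $v'=v_{j'}^{\sigma'}$. Put $u=M^{-1}f'$.

For $g\in\mathbb R^r$, let $\hat g$ equal $g$ on row $0$ and zero elsewhere. Then $\psi=M^{-1}\hat g$ lies in $\mathcal S$, with $\mathbf b(\psi)=g$ and $\mathbf a(\psi)=0$. By symmetry of $M$ and by (9),
$$\langle g,u_0\rangle=f'^\top\psi=-\langle v',g\rangle .$$
As $g$ was arbitrary, $u_0=-v'$.

Let $\varphi\in\mathcal S$ agree with $u$ on rows $0$ and $1$. The vector $Mu=f'$ vanishes on rows $0,\dots,j\ell$. So $\varphi$ agrees with $u$ on all these rows, and we have $\mathbf b(\varphi)=0$ and $\mathbf a(\varphi)=-v'$. Since $f$ is supported on the same rows, (9) gives
$$f^\top M^{-1}f'=f^\top\varphi=-\langle v,v'\rangle. \qquad ∎$$
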